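\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\numberwithin{equation}{section}

\newtheorem{lema}[equation]{Lemma}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{coro}[equation]{Corollary}

\begin{document}
\title[Hardy spaces for Schr\"odinger operators]{A short proof of a characterization of Hardy spaces associated with Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\Delta+V$ be a Schr\"odinger operator on $\mathbb R^d$, $d\geq 3$, with $V\geq 0$ and $\Delta^{-1}V\in L^\infty$. Dziuba\'nski and Zienkiewicz showed that $U=(-\Delta)^{1/2}L^{-1/2}$ maps the Hardy space $H^1_L$ isomorphically onto $H^1(\mathbb R^d)$. We give a short proof by checking directly that $\sup_{t>0}|e^{t\Delta}Uf-e^{-tL}f|$ is integrable for every $f\in L^1$. No atoms, molecules, harmonic weights or results about Hardy spaces are used. The Riesz transform characterization of $H^1_L$ follows, and one more estimate extends it to all non-negative locally integrable potentials.
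\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Let $L=-\Delta+V$ be a Schr\"odinger operator on $\mathbb R^d$, $d\geq 3$, with $0\leq V\in L^1_{\rm loc}(\mathbb R^d)$. It is defined by the form $\int(|\nabla v|^2+V|v|^2)$, whose domain is $D(L^{1/2})=\{v\in W^{1,2}: V^{1/2}v\in L^2\}$. We write $K_t=e^{-tL}$ and $P_t=e^{t\Delta}$, and use the same letters for the integral kernels. We shall need two standard consequences of the Feynman--Kac formula: the domination
\begin{equation}\label{UG}
0\leq K_t(x,y)\leq P_t(x-y)=(4\pi t)^{-d/2}e^{-|x-y|^2/4t},
\end{equation}
and the perturbation formula, which is an identity between non-negative kernels,
\begin{equation}\label{pert}
P_t-K_t=\int_0^t P_{t-s}VK_s\,ds=\int_0^t K_{t-s}VP_s\,ds.
\end{equation}
Put $\Gamma_0(x)=\int_0^\infty P_t(x)\,dt=c_d|x|^{2-d}$. Unless stated otherwise, we assume that
\begin{equation}\label{K}
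\kappa:=\|\Delta^{-1}V\|_{L^\infty}=\|\Gamma_0*V\|_{L^\infty}<\infty.
\end{equation}
The Hardy space $H^1_L$ consists of those $f\in L^1(\mathbb R^d)$ for which
$$\|f\|_{H^1_L}=\Big\|\sup_{t>0}|K_tf|\Big\|_{L^1}$$
is finite. With $P_t$ in place of $K_t$ this defines the classical space $H^1(\mathbb R^d)$ and its norm. The letter $C$ denotes constants depending only on $d$.

The purpose of this note is to give a short proof of the following theorem of Dziuba\'nski and Zienkiewicz \cite{DZ14}. We record the dependence on $\kappa$ that the proof provides.

\begin{teo}\label{main}
Let $d\geq 3$ and let $0\leq V\in L^1_{\rm loc}(\mathbb R^d)$ satisfy \eqref{K}. Then $U=(-\Delta)^{1/2}L^{-1/2}$ maps $H^1_L$ isomorphically onto $H^1(\mathbb R^d)$, its inverse is $L^{1/2}(-\Delta)^{-1/2}$, and
\begin{equation}\label{direct}
\|(-\Delta)^{1/2}L^{-1/2}f\|_{H^1(\mathbb R^d)}\leq (1+C\kappa)\|f\|_{H^1_L},
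\end{equation}
\begin{equation}\label{inverse}
\|L^{1/2}(-\Delta)^{-1/2}g\|_{H^1_L}\leq \big(1+C\kappa(1+\kappa)\big)\|g\|_{H^1(\mathbb R^d)}.
\end{equation}
\end{teo}

As in \cite{DZ14}, this leads to a description of $H^1_L$ by the Riesz transforms $R_j=\partial_jL^{-1/2}$, where $\partial_j$ is the distributional derivative.

\begin{coro}\label{corollary}
Let $V$ be as in Theorem \ref{main} and let $f\in L^1(\mathbb R^d)$. Then $f\in H^1_L$ exactly when $R_1f,\dots,R_df$ are integrable, and
$$\|f\|_{H^1_L}\sim\|f\|_{L^1}+\sum_{j=1}^d\|R_jf\|_{L^1}.$$
\end{coro}

The proof in \cite{DZ14} shows that both operators send atoms to molecules. It depends on an atomic decomposition for general Schr\"odinger semigroups, on kernel bounds from functional calculus, on weighted $L^q$ estimates, and on the theorem of \cite{DZ13} that multiplication by a bounded $L$-harmonic function is another isomorphism of $H^1_L$ onto $H^1(\mathbb R^d)$. We replace all of these by the single inequality
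\begin{equation}\label{key}
\Big\|\sup_{t>0}|P_tUf-K_tf|\Big\|_{L^1}\leq C\kappa\|f\|_{L^1},\qquad f\in L^1(\mathbb R^d).
\end{equation}
It requires no cancellation of $f$. Since $U$ is invertible on $L^1$, it gives \eqref{direct} and \eqref{inverse} simultaneously.

Two ideas are borrowed. The use of \eqref{pert} to bound $U$ and its inverse on $L^1$ is from \cite{DZ14}; see also \cite{D}, \cite{O26}. The comparison of two maximal functions through \eqref{pert} goes back to \cite{DZ05} and \cite{DP12}. Those papers treat the operator $I-VL^{-1}$, for potentials which are compactly supported or are sums of $L^p$-functions. What we add is the observation that $U$ is an average over $u>0$ of the operators $I-\int_0^\infty P_{us}VK_s\,ds$. For each of these the comparison is elementary under \eqref{K} alone, and it costs only a factor $1+|\log u|$. The operator $I-VL^{-1}$ is the limiting case $u=0$.

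The method also gives the following complement, which plays no role in the proof of Theorem \ref{main}.

\begin{teo}\label{general}
Corollary \ref{corollary} holds for every $0\leq V\in L^1_{\rm loc}(\mathbb R^d)$, $d\geq 3$, with constants depending only on $d$.
\end{teo}

For such $V$ the boundedness of $R_j$ from $H^1_L$ to $L^1$ is known, see \cite{HLMMY}. The converse results known to us, for example \cite{DZ99}, \cite{DP10}, \cite{DP11}, \cite{DZ14}, \cite{H}, put further conditions on $V$. Other developments of the isomorphism theorems can be found in \cite{PSY} and \cite{Y}.

\section{Boundedness and invertibility on $L^1$}

For $A=-\Delta$ or $A=L$ we use the usual formulas
\begin{equation}\label{powers}
\begin{split}
A^{-1/2}f&=\frac1{\sqrt\pi}\int_0^\infty e^{-tA}f\,\frac{dt}{t^{1/2}},\\
A^{1/2}v&=\frac1{2\sqrt\pi}\int_0^\infty(v-e^{-tA}v)\,\frac{dt}{t^{3/2}}.
\end{split}
\end{equation}
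By the spectral theorem, the second one holds for $v\in D(A^{1/2})$ as an improper integral in $L^2$. Since $\|e^{-tA}\|_{L^1\to L^2}\leq Ct^{-d/4}$ and $d\geq3$, the first one maps $L^1$ boundedly into $L^1+L^2$, and it maps $X=L^1\cap L^2$ into $L^2$. The operator $A$ is injective. So, again by the spectral theorem, for $f\in X$ the function $v=A^{-1/2}f$ is the unique solution in $D(A^{1/2})$ of $A^{1/2}v=f$.

Consider the probability measure
$$d\mu(u)=\frac{du}{\pi\sqrt u\,(1+u)}\quad\text{on }(0,\infty),$$
and set
\begin{align*}
Wf&=\int_0^\infty\!\!\int_0^\infty P_{us}VK_sf\,ds\,d\mu(u),\\
\widetilde Wf&=\int_0^\infty\!\!\int_0^\infty K_{us}VP_sf\,ds\,d\mu(u).
\end{align*}
Both operators have norm at most $\kappa$ on $L^1$, because $P_t$ and $K_t$ are contractions on $L^1$ and, by \eqref{UG} and \eqref{K},
\begin{equation}\label{mass}
\int_0^\infty\|VK_sf\|_{L^1}\,ds\leq\int_0^\infty\big\|VP_s|f|\big\|_{L^1}\,ds\leq\kappa\|f\|_{L^1}.
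\end{equation}

\begin{lema}\label{formula}
For $f\in X$ one has
\begin{equation}\label{UW}
(-\Delta)^{1/2}L^{-1/2}f=f-Wf,\qquad L^{1/2}(-\Delta)^{-1/2}f=f+\widetilde Wf.
\end{equation}
The operators $I-W$ and $I+\widetilde W$ are inverse to each other on $L^1$.
\end{lema}

\begin{proof}
We may take $f\geq0$, so that Tonelli's theorem applies throughout. The function $v=L^{-1/2}f$ lies in $D(L^{1/2})\subset D((-\Delta)^{1/2})$. Apply \eqref{powers} and \eqref{pert}, and then substitute $r=t-\sigma$, $s=\sigma+\tau$:
\begin{align*}
f-(-\Delta)^{1/2}v
&=\frac1{2\sqrt\pi}\int_0^\infty(P_t-K_t)v\,\frac{dt}{t^{3/2}}\\
&=\frac1{2\pi}\int_0^\infty\!\!\int_0^t\!\int_0^\infty P_{t-\sigma}VK_{\sigma+\tau}f\,\frac{d\tau\,d\sigma\,dt}{\tau^{1/2}t^{3/2}}\\
&=\frac1{2\pi}\int_0^\infty\!\!\int_0^\infty\Big(\int_0^s\frac{d\tau}{\tau^{1/2}(r+s-\tau)^{3/2}}\Big)P_rVK_sf\,dr\,ds.
\end{align*}
The innermost integrand has the primitive $\frac2{r+s}\big(\frac{\tau}{r+s-\tau}\big)^{1/2}$, so its integral equals $\frac2{r+s}(s/r)^{1/2}$. Putting $r=us$ we obtain $Wf$.

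Now let $v=(-\Delta)^{-1/2}f\in W^{1,2}$. We check by Schur's test that $v\in D(L^{1/2})$. For $0\leq h\in L^2$, the inequality $2ab\leq a^2+b^2$ gives
\begin{align*}
\|(-\Delta)^{-1/2}(V^{1/2}h)\|_{L^2}^2
&=\iint\Gamma_0(x-y)\,h(x)V(y)^{1/2}\,h(y)V(x)^{1/2}\,dx\,dy\\
&\leq\iint\Gamma_0(x-y)\,h(x)^2V(y)\,dx\,dy\leq\kappa\|h\|_{L^2}^2.
\end{align*}
Hence $V^{1/2}v\in L^2$ by duality. The previous computation, with the second form of \eqref{pert}, now yields $L^{1/2}v-f=\widetilde Wf$.

In \eqref{UW} the left-hand sides belong to $L^2$ and the right-hand sides to $L^1$, so both operators preserve $X$. The uniqueness noted after \eqref{powers} therefore gives, for $f\in X$,
\begin{equation}\label{factor}
(-\Delta)^{-1/2}(I-W)f=L^{-1/2}f,
\end{equation}
and likewise $L^{-1/2}(I+\widetilde W)f=(-\Delta)^{-1/2}f$. Applying $L^{1/2}$ to the first identity and $(-\Delta)^{1/2}$ to the second, we see that $I-W$ and $I+\widetilde W$ are mutually inverse on $X$. By density they are so on $L^1$.
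\end{proof}

Thus the operators in Theorem \ref{main} act on $L^1$ as $U=I-W$ and $U^{-1}=I+\widetilde W$, and their norms there do not exceed $1+\kappa$.

\section{Two maximal estimates}

For $f\in L^1$ the map $t\mapsto K_tf\in L^2$ is analytic on $(0,\infty)$. We take the version of $K_tf(x)$ that is smooth in $t$ for almost every $x$, so suprema in time can be computed over the rationals. The two lemmas below come from the elementary bounds
\begin{equation}\label{heat}
P_r(x)\leq C(r+|x|^2)^{-d/2},\qquad|\partial_rP_r(x)|\leq C(r+|x|^2)^{-d/2-1},
\end{equation}
whose right-hand sides decrease in $r$.

\begin{lema}\label{near}
For $f\in L^1(\mathbb R^d)$ one has
$$\int_0^\infty\Big\|V\sup_{s\geq r}|K_sf|\Big\|_{L^1}\,dr\leq C\kappa\|f\|_{L^1}.$$
\end{lema}

\begin{proof}
By \eqref{UG} and \eqref{heat},
$$\int_0^\infty\sup_{s\geq r}|K_sf(x)|\,dr\leq C\int\!\!\int_0^\infty\frac{|f(y)|\,dr\,dy}{(r+|x-y|^2)^{d/2}}\leq C\,(\Gamma_0*|f|)(x).$$
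Multiply by $V(x)$, integrate, and use \eqref{K}.
\end{proof}

\begin{lema}\label{far}
For $s,u>0$ let
$$\Phi_{s,u}(x)=\sup_{t>0}\big|\mathbf 1_{\{t>2s\}}P_{t-s}(x)-P_{t+us}(x)\big|.$$
Then $\|\Phi_{s,u}\|_{L^1}\leq C(1+|\log u|)$.
\end{lema}

\begin{proof}
Write $q_r(x)=(r+|x|^2)^{-d/2-1}$, so that $\|q_r\|_{L^1}=C/r$. If $t>2s$, then \eqref{heat} and the monotonicity of $q_r$ in $r$ give
$$|P_{t-s}(x)-P_{t+us}(x)|\leq C\int_{t-s}^{t+us}q_r(x)\,dr\leq C\int_s^{(2+u)s}q_r(x)\,dr.$$
If $0<t\leq2s$, then
$$P_{t+us}(x)\leq P_{(2+u)s}(x)+C\int_{us}^{(2+u)s}q_r(x)\,dr.$$
Neither majorant depends on $t$. Integrating their sum in $x$, we get
$$\|\Phi_{s,u}\|_{L^1}\leq C\log(2+u)+1+C\log\frac{2+u}{u}\leq C(1+|\log u|),$$
as required.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in L^1$. By Lemma \ref{formula},
$$P_tUf-K_tf=(P_t-K_t)f-P_tWf.$$
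Split the first integral in \eqref{pert} at $s=t/2$. Since $\mu$ has total mass one,
\begin{align*}
P_tUf-K_tf&=\int_0^{t/2}P_rVK_{t-r}f\,dr\\
&\quad+\int_0^\infty\!\!\int_0^\infty\big(\mathbf 1_{\{t>2s\}}P_{t-s}-P_{t+us}\big)VK_sf\,ds\,d\mu(u).
\end{align*}
These integrals converge absolutely in $L^1$ by \eqref{mass}. In the first one $t-r\geq r$. Hence, almost everywhere,
\begin{align*}
\sup_{t>0}|P_tUf-K_tf|&\leq\int_0^\infty P_r\Big(V\sup_{s\geq r}|K_sf|\Big)\,dr\\
&\quad+\int_0^\infty\!\!\int_0^\infty\Phi_{s,u}*|VK_sf|\,ds\,d\mu(u).
\end{align*}
By Lemma \ref{near}, the first term has $L^1$-norm at most $C\kappa\|f\|_{L^1}$. By Lemma \ref{far} and \eqref{mass}, the $L^1$-norm of the second is at most
$$C\kappa\|f\|_{L^1}\int_0^\infty\frac{1+|\log u|}{\sqrt u\,(1+u)}\,du\leq C\kappa\|f\|_{L^1}.$$
This proves \eqref{key}. Consequently, for every $f\in L^1$,
\begin{equation}\label{both}
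\begin{split}
\|Uf\|_{H^1(\mathbb R^d)}&\leq\|f\|_{H^1_L}+C\kappa\|f\|_{L^1},\\
\|f\|_{H^1_L}&\leq\|Uf\|_{H^1(\mathbb R^d)}+C\kappa\|f\|_{L^1},
\end{split}
\end{equation}
where infinite values are allowed.

As $t\to0$ we have $P_tf\to f$ in $L^1$, and so also $K_tf\to f$ in $L^1$ by \eqref{pert} and \eqref{mass}. Thus each Hardy norm dominates the $L^1$-norm, and the first line of \eqref{both} gives \eqref{direct}. The second line, applied to $f=U^{-1}g$, gives \eqref{inverse}, because $\|f\|_{L^1}\leq(1+\kappa)\|g\|_{L^1}$. The two maps are mutually inverse by Lemma \ref{formula}, so the theorem is proved.
\end{proof}

\section{Proof of the Riesz transform characterization of $H^1_L$}

We use the classical theorem of Fefferman and Stein \cite{FS}: a function $g\in L^1$ is in $H^1(\mathbb R^d)$ if and only if all the distributions $\partial_j(-\Delta)^{-1/2}g$ are in $L^1$, and
$$\|g\|_{H^1(\mathbb R^d)}\sim\|g\|_{L^1}+\sum_{j=1}^d\|\partial_j(-\Delta)^{-1/2}g\|_{L^1}.$$

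\begin{proof}[Proof of Corollary \ref{corollary}]
Both sides of \eqref{factor} are continuous from $L^1$ to $L^1+L^2$. Hence $R_jf=\partial_j(-\Delta)^{-1/2}Uf$ for all $f\in L^1$. By \eqref{both}, the theorem just quoted, and the boundedness of $U$ on $L^1$,
$$\|f\|_{H^1_L}\sim\|f\|_{L^1}+\|Uf\|_{H^1(\mathbb R^d)}\sim\|f\|_{L^1}+\sum_{j=1}^d\|R_jf\|_{L^1},$$
the three quantities being finite or infinite together.
\end{proof}

From now on we drop the assumption \eqref{K}. We need one more known fact. Since $L$ is self-adjoint and satisfies \eqref{UG}, there are $C,c>0$, depending only on $d$, such that
\begin{equation}\label{time}
|t\,\partial_tK_t(x,y)|\leq CP_{ct}(x-y);
\end{equation}
see \cite{Da} or \cite[Chapter 6]{O05}. The first inequality of the next lemma is well known (see, e.g., \cite{D}).

\begin{lema}\label{free}
For every $0\leq V\in L^1_{\rm loc}(\mathbb R^d)$ and $f\in L^1(\mathbb R^d)$ one has
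\begin{equation}\label{free1}
\int_0^\infty\|VK_sf\|_{L^1}\,ds\leq\|f\|_{L^1},
\end{equation}
\begin{equation}\label{free2}
\int_0^\infty\Big\|V\sup_{s\geq r}|K_sf|\Big\|_{L^1}\,dr\leq C\|f\|_{L^1}.
\end{equation}
\end{lema}

\begin{proof}
Apply \eqref{pert} to $0\leq g\in L^1$ and integrate over $\mathbb R^d$. This gives
\begin{equation}\label{loss}
\int_0^t\|VK_sg\|_{L^1}\,ds=\|g\|_{L^1}-\|K_tg\|_{L^1},
\end{equation}
and \eqref{free1} follows.

Since $\|K_sf\|_{L^\infty}\to0$ as $s\to\infty$, we have $\sup_{s\geq r}|K_sf|\leq\int_r^\infty|LK_sf|\,ds$. So the left-hand side of \eqref{free2} is at most $\int_0^\infty s\|VLK_sf\|_{L^1}\,ds$. Fix $T>0$ and let $g=P_{cT}K_T|f|$. For $2T<s\leq4T$, \eqref{time} implies
$$s|LK_sf|=s\big|K_{s-2T}(LK_T)K_Tf\big|\leq CK_{s-2T}\,g.$$
The function $m(t)=\big\|K_t|f|\big\|_{L^1}$ is non-increasing and bounded by $\|f\|_{L^1}$. We have $\|g\|_{L^1}=m(T)$, and $g\geq K_{(1+c)T}|f|$ by \eqref{UG}. Choose an integer $n$ with $2^n\geq3+c$. Then \eqref{loss} yields
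$$\int_{2T}^{4T}s\|VLK_sf\|_{L^1}\,ds\leq C\big(\|g\|_{L^1}-\|K_{2T}g\|_{L^1}\big)\leq C\big(m(T)-m(2^nT)\big).$$
The sum of the right-hand sides over $T=2^j$, $j\in\mathbb Z$, telescopes and is at most $Cn\|f\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The proof of Corollary \ref{corollary} does not involve $U^{-1}$. It uses the boundedness of $W$ on $L^1$, the first identity in \eqref{UW}, the identity \eqref{factor}, the bound $\|f\|_{L^1}\leq\|f\|_{H^1_L}$, and \eqref{both}. In the proofs of these facts, \eqref{K} entered only through the bound for $\int_0^\infty\|VK_sf\|_{L^1}\,ds$ in \eqref{mass} and through Lemma \ref{near}. Lemma \ref{free} supplies both estimates, with $1$ in place of $\kappa$.
\end{proof}

\end{document}
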